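\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\calB}{\mathcal{B}}

\title{Simpler Approximations for Coflow Scheduling\\
via Iterated Rounding with Overload}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cherniavskii et al.\ (2026) showed that Coflow Scheduling can be
approximated in deterministic polynomial time within $58/21<2.77$ without
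release dates and within $1821/575<3.17$ with integer release dates.
We give a short proof of both results from a single construction, and the
second factor drops to $3$.

The proof rests on a rounding theorem whose fractional input may exceed the
capacities by a total of less than one at each vertex. With this freedom,
release dates need neither stable matchings nor list edge coloring: the
better of two explicit schedules is a $3$-approximation.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A coflow is a group of data transfers that is useful only once all of them
have arrived. The problem of scheduling coflows on a switch goes back to
Chowdhury, Zhong, and Stoica~\cite{Chowdhury2014}. In the version considered
here, the transfers are the edges of a bipartite multigraph, one matching can
be sent per time slot, and the goal is to minimize the weighted sum of the
times at which the coflows finish. A coflow may also have a release date,
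before which none of its edges can be sent.

The problem contains concurrent open shop, so by a theorem of Sachdeva and
Saket~\cite{SachdevaSaket2013} no factor below $2$ is possible unless $P=NP$.
Constant factors were first obtained by Qiu, Stein, and Zhong~\cite{Qiu2015}
and then reduced by Khuller and Purohit~\cite{KhullerPurohit2016}.
Ahmadi et al.~\cite{Ahmadi2017} and Shafiee and
Ghaderi~\cite{ShafieeGhaderi2018} reached $4$ without release dates and $5$
with them. In their work on matroid coflows, Im et al.~\cite{Im2019} showed
how to compute deadlines that a fractional schedule can meet and that lose
only a factor $2$. Starting from these deadlines, Rohwedder and
Schnaars~\cite{RS2025} obtained $140/41$ and $4.36$. They cut time into
blocks, round the assignment of edges to blocks with an additive error of two,
color each block by K\H{o}nig's theorem, and keep the best of several
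schedules. They later extended the method to non-bipartite
graphs~\cite{RS2026}.

The best previous factors, $58/21$ and $1821/575$, are due to Cherniavskii,
Fedorovich, Koshelev, Kupavskii, Moiseev, Ozhegov, and
Shekhovtsov~\cite{CFK2026}. They reduce the rounding error to one, and to zero
in one protected block. Without release dates, they average six schedules.
With release dates, they add Galvin's list coloring
method~\cite{Galvin1995}, which is built on stable matchings, and average
seven schedules of three different kinds. Both combinations were found by
computer search. Table~\ref{tab:comparison} collects these results.

\subsection{Our Contribution}\label{sec:contribution}

We give a simpler proof of the two main theorems of~\cite{CFK2026}. The first
is recovered as stated, and the second with $3$ in place of $1821/575$.

\begin{theorem}[Without release dates]\label{thm:no-release}
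Coflow Scheduling without release dates can be approximated within a factor
of $58/21$ in deterministic polynomial time.
\end{theorem}

\begin{theorem}[With release dates]\label{thm:release}
Coflow Scheduling with nonnegative integer release dates can be approximated
within a factor of $3$ in deterministic polynomial time.
\end{theorem}

\begin{table}[htbp]
\caption{Deterministic approximation factors for Coflow Scheduling.}
\label{tab:comparison}
\centering
\small
\begin{tabular}{@{}lrr@{}}
\toprule
Work & No release dates & Release dates\\
\midrule
Khuller--Purohit (2016)~\cite{KhullerPurohit2016} & $8$ & $12$\\
Ahmadi et al.\ (2017)~\cite{Ahmadi2017} & $4$ & $5$\\
Rohwedder--Schnaars (2025)~\cite{RS2025} & $140/41<3.42$ & $4.36$\\
Cherniavskii et al.\ (2026)~\cite{CFK2026} & $58/21<2.77$ & $1821/575<3.17$\\
\midrule
This paper & $58/21<2.77$ & $\mathbf{3}$\\
\bottomrule
\end{tabular}
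\end{table}

\paragraph{Iterated rounding with overload.}
We replace the protected block by an allowance in the input. At each vertex,
the fractional loads may exceed the block capacities by a total of less than
one, distributed over the blocks in any way. The rounded loads still exceed
the capacities by at most one (Theorem~\ref{thm:rounding}). Without overload,
this is a special case of a theorem of Kir\'aly, Lau, and
Singh~\cite{KLS2012}, and our count of variables is of the kind that is
standard in iterative relaxation~\cite{KLS2012,LRS2011}. The idea of gaining
an extra unit from integrality at each vertex comes from~\cite{CFK2026}. What
is new is the hypothesis, which makes the count work without cases. The proof
needs no basis of tight constraints, neither of the linear dependence
arguments of~\cite{CFK2026}, and no bipartiteness.

\paragraph{One construction for both problems.}
The allowance lets us cut an interval of length less than one out of the
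fractional schedule and give its work, edge by edge, to whichever block we
like. This has two effects. Deadlines can be rounded down instead of up, which
saves as much as a protected block does. Also, the blocks before the cut
receive only edges that are released early. With blocks of length at most two
and a suitable cut, every edge is released before its block starts, and
K\H{o}nig's theorem is the only coloring tool needed.

The overall plan of deadlines, blocks, and averaging is that
of~\cite{RS2025}, as is the device of reserving the first slot for deadlines
below~$2$. Blocks of length two are already used for release dates
in~\cite{CFK2026}. The constant $58/21$ also belongs to~\cite{CFK2026}: our
schedules for Theorem~\ref{thm:no-release} are given by one formula, which we
chose to reproduce the average bound of their six.

\subsection{Organization}

Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:rounding}
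proves the rounding theorem and turns it into a family of schedules.
Sections~\ref{sec:no-release} and~\ref{sec:release} choose parameters and
prove Theorems~\ref{thm:no-release} and~\ref{thm:release}. Besides linear
programming, we use the same two known results that~\cite{CFK2026} starts
from, K\H{o}nig's theorem and the deadlines of Im et al.
Appendix~\ref{app:deadlines} recalls the proof of the latter.

\section{Definitions and Known Results}\label{sec:preliminaries}

\subsection{Basic graph notions}

Multigraphs may have parallel edges but no loops. We write $\delta(v)$ for the
set of edges at a vertex $v$, and $\Delta(F)=\max_v|F\cap\delta(v)|$ for the
maximum degree of an edge set $F$. Also, $[n]=\{1,\ldots,n\}$ and
$a^+=\max\{a,0\}$.

\subsection{Coflow scheduling problem}

The input is a bipartite multigraph $G=(V,E)$, with parallel edges listed
individually, and a partition of $E$ into nonempty \emph{coflows}
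$E_1,\ldots,E_n$. Coflow $E_j$ has a weight $\omega_j>0$ and a release date
$r_j\in\mathbb Z_{\ge0}$. A \emph{feasible schedule} gives each edge
$e\in E_j$ an integer slot $\sigma(e)>r_j$ so that the edges in each slot form
a matching. We put
\[
 C_j^*(\sigma)=\max_{e\in E_j}\sigma(e),
 \qquad
 \cost(\sigma)=\sum_{j\in[n]}\omega_jC_j^*(\sigma),
\]
and $\OPT$ is the least cost of a feasible schedule. An instance is
\emph{without release dates} if every $r_j$ is zero.

\subsection{Known graph results}

\begin{lemma}[K\H{o}nig~\cite{Konig1916}]\label{lem:konig}
A set $F$ of edges of a bipartite multigraph can be split into $\Delta(F)$
matchings in polynomial time.
\end{lemma}

\section{Fractional Scheduling and Iterated Rounding}\label{sec:rounding}

\subsection{Fractional Schedule}\label{sec:fractional}

A \emph{fractional schedule with deadlines} $C_1,\ldots,C_n$ gives each edge
$e\in E_j$ a processing rate $f_e:(0,\infty)\to[0,1]$. This is a step function
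that vanishes outside $(r_j,C_j]$ and has integral one. At every vertex $v$
and time $s$ we require $\sum_{e\in\delta(v)}f_e(s)\le1$.

\begin{lemma}[Im--Moseley--Pruhs--Purohit~\cite{Im2019}, in the form
of~\cite{RS2025}]\label{lem:deadlines}
A fractional schedule with rational deadlines satisfying
$\sum_{j}\omega_j(C_j+1)\le2\OPT$ can be found in deterministic polynomial
time.
\end{lemma}

Fix such a schedule for the rest of the paper, and let
\[
 m_j=\floor{C_j},\qquad \eta=\max_{j\in[n]}\,(C_j-m_j)<1.
\]
Since rates are at most one, $C_j\ge r_j+1$. Hence
\begin{equation}\label{eq:m}
 r_j<m_j,\qquad C_j\le m_j+\eta,\qquad
 \sum_{j\in[n]}\omega_j(m_j+1)\le2\OPT.
\end{equation}

\subsection{The Iterated Rounding Procedure}\label{sec:procedure}

Let $\calB$ be a finite set of \emph{blocks}. For
$x\in\mathbb R^{\calB\times E}$, the \emph{load} of vertex $v$ in block $b$ is
$L_{v,b}(x)=\sum_{e\in\delta(v)}x_{b,e}$.

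\begin{theorem}[Rounding with overload]\label{thm:rounding}
Let $(V,E)$ be a multigraph, and let $c_b\in\mathbb Z_{\ge0}$ for $b\in\calB$.
Suppose that $z\in\mathbb Q_{\ge0}^{\calB\times E}$ satisfies
\[
 \sum_{b\in\calB}z_{b,e}=1\quad(e\in E),
 \qquad
 \sum_{b\in\calB}\bigl(L_{v,b}(z)-c_b\bigr)^+<1\quad(v\in V).
\]
Then $E$ can be partitioned in polynomial time into sets $F_b$, $b\in\calB$,
such that $\Delta(F_b)\le c_b+1$ and $z_{b,e}>0$ for every $e\in F_b$.
\end{theorem}

\begin{proof}
We start from $x=z$ and shrink the support $P=\{(b,e):x_{b,e}>0\}$, keeping
$x\ge0$ and $\sum_bx_{b,e}=1$ for every $e$. Call a pair $(v,b)$
\emph{crowded} if at least $c_b+2$ edges $e\in\delta(v)$ have $(b,e)\in P$.
Let $D_v$ be the set of blocks $b$ for which $(v,b)$ is crowded, and let
$k=\sum_v|D_v|$. We maintain
\begin{equation}\label{eq:invariant}
 \sum_{b\in D_v}\bigl(L_{v,b}(x)-c_b\bigr)^+<1\qquad(v\in V).
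\end{equation}
If $k=0$, we put each edge $e$ into any $F_b$ with $(b,e)\in P$ and stop.
Suppose that $k\ge1$.

\paragraph{Counting.}
For a vertex $v$, let
\[
 s_v=\sum_{e\in\delta(v)}\ \sum_{b:\,(b,e)\in P}(1-x_{b,e}).
\]
The inner sum is one less than the number of its terms. So $s_v$ is an
integer, and $\sum_vs_v=2(|P|-|E|)$. All terms are nonnegative, and those of a
block $b\in D_v$ add up to at least $c_b+2-L_{v,b}(x)$. Now
\eqref{eq:invariant} gives $s_v>2|D_v|-1$, and hence $s_v\ge2|D_v|$. Summing
over $v$, we get
\[
 |P|\ge|E|+k.
\]

\paragraph{Moving.}
Consider vectors $y$ supported on $P$, with $\sum_by_{b,e}=0$ for every edge
$e$ and $L_{v,b}(y)=0$ for all crowded pairs but one. These are $|E|+k-1<|P|$
homogeneous equations, so there is a solution $y\ne0$. Choose its sign so that
$L_{v,b}(y)\le0$ for the omitted pair. As the coordinates of $y$ sum to zero,
one of them is negative. Move $x$ in direction $y$ until a coordinate in $P$
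first becomes zero. Then $P$ shrinks, no new pair becomes crowded, and no
crowded pair gains load. Thus \eqref{eq:invariant} still holds.

\medskip
There are at most $|\calB||E|$ moves. Since $y$ solves a system with
coefficients in $\{0,1\}$, we can take it integral and of polynomial bit
length. Each move multiplies a common denominator of $x$ by one entry of $y$,
so all numbers keep polynomial bit length.
\end{proof}

\subsection{Scheduling via Iterated Rounding}\label{sec:blocks}

All our schedules come from the next lemma. The $t_b$ are the block
boundaries, $p$ is the block after which we cut the fractional schedule, and
$\kappa$ says whether the first slot is reserved.

\begin{lemma}\label{lem:blocks}
Let $0=t_0<t_1<t_2<\cdots$ and $p\ge1$ be integers, and let
$\kappa\in\{0,1\}$. Suppose that either all release dates are zero or
\begin{equation}\label{eq:short}
 t_b-t_{b-1}\le\kappa+b-1+\ind_{\{b\le p\}}\qquad(b\ge1).
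\end{equation}
Let $h_j$ be the least $b\ge p$ with $t_b\ge m_j$. Then there is a feasible
schedule $\sigma$ with
\[
 C_j^*(\sigma)\le
 \begin{cases}
  1,&\text{if }\kappa=1\text{ and }m_j=1,\\
  \kappa+t_{h_j}+h_j,&\text{otherwise.}
 \end{cases}
\]
It can be computed in polynomial time if the map $b\mapsto t_b$ can.
\end{lemma}

\begin{proof}
\textbf{1. Blocks.}
Partition $(0,\infty)$ into the \emph{cut} $I_*=(t_p,t_p+\eta]$ and the
intervals
\[
 I_b=(t_{b-1},t_b]\quad(1\le b\le p),
 \qquad
 I_b=(t_{b-1}+\eta,t_b+\eta]\quad(b>p).
\]
Block $b$ has capacity $c_b=t_b-t_{b-1}$, the length of $I_b$. It receives the
work done in $I_b$, and the work done on $E_j$ in the cut goes to block $h_j$:
\[
 z_{b,e}=\int_{I_b}f_e+\ind_{\{b=h_j\}}\int_{I_*}f_e\qquad(e\in E_j).
\]
We claim that for $e\in E_j$,
\begin{equation}\label{eq:support}
 z_{b,e}>0\quad\Longrightarrow\quad
 b\le h_j\ \text{ and }\ r_j\le t_b-\ind_{\{b\le p\}}.
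\end{equation}
If $b=h_j$, this holds because $r_j<m_j\le t_b$. Otherwise $I_b$ meets
$(r_j,C_j]$. The intervals after block $h_j$ lie to the right of
$t_{h_j}+\eta\ge C_j$, so $b\le h_j$. Moreover, the integer $r_j$ is less than
the right end of $I_b$, which is $t_b$ for $b\le p$ and $t_b+\eta<t_b+1$ for
$b>p$. This proves \eqref{eq:support}.

\medskip
\textbf{2. Rounding.}
Clearly $\sum_bz_{b,e}=1$. At any vertex, the work in $I_b$ is at most $c_b$
and the work in the cut is at most $\eta$. So its total overload is at most
$\eta<1$, and Theorem~\ref{thm:rounding} gives sets $F_b$ with
$\Delta(F_b)\le c_b+1$.

\medskip
\textbf{3. Coloring.}
Put $S_b=\kappa+t_b+b$, so that $S_b-S_{b-1}=c_b+1$. Use
Lemma~\ref{lem:konig} to schedule $F_b$ in slots $S_{b-1}+1,\ldots,S_b$.
Condition \eqref{eq:short} says that $S_{b-1}\ge t_b-\ind_{\{b\le p\}}$. Thus,
by \eqref{eq:support}, release dates are respected and $E_j$ finishes by
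$S_{h_j}$.

If $\kappa=1$, the first slot is still empty, and we move all coflows with
$m_j=1$ into it. They have $r_j=0$ by \eqref{eq:m}. Their edges form a
matching, since a vertex cannot do two units of work by time $1+\eta<2$.

\medskip
\textbf{Running time.}
Before Step~1, set aside the coflows with $m_j\ge r_j+|E|$. For every other
coflow, $(r_j,C_j]$ meets at most $|E|+1$ intervals $I_b$, so only
polynomially many blocks receive work, and we ignore the rest. After Step~3,
insert the edges set aside one at a time, each into an empty slot among
$r_j+1,\ldots,r_j+|E|$. Such a slot exists because there are only $|E|-1$
other edges. These coflows finish by $m_j$, which is within the claimed bound.
\end{proof}

\section{Coflow Scheduling without Release Dates}\label{sec:no-release}

We use blocks of average length $21/8$, started at $21$ consecutive offsets.
One extra slot per block then slows the schedule by a factor of $29/21$. The
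first slot is reserved for the offsets with the longest first blocks.

\begin{proof}[Proof of Theorem~\ref{thm:no-release}]
For each $u\in\{16,17,\ldots,36\}$, let $\sigma_u$ be the schedule of
Lemma~\ref{lem:blocks} with
\[
 t_b=\floor{\frac{u+21(b-1)}{8}}\quad(b\ge1),
 \qquad p=1,\qquad\kappa=\ind_{\{u\ge31\}}.
\]
We show that, for every coflow $j$,
\begin{equation}\label{eq:sum21}
 \sum_{u=16}^{36}C_j^*(\sigma_u)\le29(m_j+1).
\end{equation}
If $m_j=1$, the lemma gives the bound $3$ for the eight offsets $u\le23$, the
bound $4$ for the next seven, and the bound $1$ for the last six. These add up
to $58$, as required.

Let $m=m_j\ge2$. For each $u$, the number $w=u+21(h_j-1)$ is the first term of
$u,u+21,u+42,\ldots$ that is at least $8m$. Since $u\le36\le8m+20$, it lies in
$\{8m,\ldots,8m+20\}$. The offsets are distinct modulo $21$, so $w$ takes each
of these $21$ values exactly once. Therefore
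\[
 \sum_ut_{h_j}=\sum_w\floor{\frac w8}=21m+18,
 \qquad
 \sum_u(h_j-1)=\frac{\sum_ww-\sum_uu}{21}=8m-16.
\]
As $\sum_u\kappa=6$, the bounds $\kappa+t_{h_j}+h_j$ add up to
$6+(21m+18)+(8m+5)=29(m+1)$. This proves \eqref{eq:sum21}.

Return the cheapest $\sigma_u$. By \eqref{eq:sum21} and \eqref{eq:m}, it costs
at most
\[
 \frac1{21}\sum_u\cost(\sigma_u)
 \le\frac{29}{21}\sum_{j\in[n]}\omega_j(m_j+1)
 \le\frac{58}{21}\OPT.\qedhere
\]
\end{proof}

\section{Coflow Scheduling with Release Dates}\label{sec:release}

Here two schedules suffice, one with even boundaries and one with odd
boundaries.

\begin{proof}[Proof of Theorem~\ref{thm:release}]
Apply Lemma~\ref{lem:blocks} with the parameters
\[
 \begin{array}{llll}
 \sigma_{\mathrm{even}}:&t_b=2b,&p=1,&\kappa=1,\\
 \sigma_{\mathrm{odd}}:&t_b=2b-1,&p=2,&\kappa=0
 \end{array}
 \qquad(b\ge1).
\]
For $\sigma_{\mathrm{even}}$, the block lengths are $2,2,2,\ldots$ and the
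right side of \eqref{eq:short} is $2,2,3,4,\ldots$\,. For
$\sigma_{\mathrm{odd}}$, the lengths are $1,2,2,\ldots$ and the right side is
$1,2,2,3,\ldots$\,. So \eqref{eq:short} holds in both cases.

If $m_j=1$, the two bounds of the lemma are $1$ and $5$. If $m_j\ge2$, they
are
\[
 3\ceil{\frac{m_j}{2}}+1
 \qquad\text{and}\qquad
 3\ceil{\frac{m_j+1}{2}}-1.
\]
In either case they add up to $3(m_j+1)$. By \eqref{eq:m}, the cheaper of the
two schedules costs at most
\[
 \frac{\cost(\sigma_{\mathrm{even}})+\cost(\sigma_{\mathrm{odd}})}{2}
 \le\frac32\sum_{j\in[n]}\omega_j(m_j+1)\le3\OPT.\qedhere
\]
\end{proof}

\appendix
\section{Proof of the Deadline Lemma}\label{app:deadlines}

Lemma~\ref{lem:deadlines} is quoted without proof in~\cite{CFK2026}. We recall
the stretching argument of~\cite{Im2019,RS2025} so that the exact
deterministic form used above can be checked. Nothing in this appendix is new.

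\begin{proof}[Proof of Lemma~\ref{lem:deadlines}]
Let $W_j=\{r_j+1,\ldots,r_j+|E|\}$. Some optimal schedule places every $E_j$
inside $W_j$, because an edge placed later can be moved to an empty slot of
$W_j$. Take nonnegative variables $\xi_{t,e}$ and $\zeta_{t,j}$ for $t\in W_j$
and $e\in E_j$, and read them as zero for other $t$. Minimize
$\sum_j\omega_j\sum_tt\,\zeta_{t,j}$ subject to
\[
 \sum_t\zeta_{t,j}=1,\qquad
 \sum_{t'\le t}\xi_{t',e}\ge\sum_{t'\le t}\zeta_{t',j}\quad(e\in E_j),\qquad
 \sum_{e\in\delta(v)}\xi_{t,e}\le1
\]
for all $j$, $t$, and $v$. This linear program has polynomial size. Its value
is at most $\OPT$, since $\xi$ can indicate the slots of the edges and $\zeta$
the completion times of the coflows.

For an optimal solution, put $X_e(s)=\int_0^s\xi_{\ceil{a},e}\,da$ and
$Z_j(s)=\int_0^s\zeta_{\ceil{a},j}\,da$. For $e\in E_j$ we have $X_e\ge Z_j$
at the integers, and hence everywhere. For $\theta\in(0,1]$, let $Q_j(\theta)$
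be the first time at which $Z_j$ reaches $\theta$, and let
$C_j(\theta)=Q_j(\theta)/\theta$. Process each edge $e\in E_j$ at rate
$\xi_{\ceil{\theta s},e}$ at time $s$ until it has received one unit. This
respects release dates and vertex constraints. The edge is finished by time
$C_j(\theta)$, because $X_e(Q_j(\theta))/\theta\ge1$. So each $\theta$ gives a
fractional schedule with deadlines $C_j(\theta)$.

On the interval $(Z_j(t-1),Z_j(t)]$, which has length $\zeta_{t,j}$, the
function $Q_j$ rises linearly from $t-1$ to $t$. Thus
$\int_0^1Q_j=\sum_t(t-\frac12)\zeta_{t,j}$, and
$\Phi(\theta)=\sum_j\omega_j(C_j(\theta)+1)$ satisfies
\[
 \int_0^12\theta\,\Phi(\theta)\,d\theta
 =2\sum_j\omega_j\sum_tt\,\zeta_{t,j}\le2\OPT.
\]
Since $2\theta$ is a probability density on $(0,1]$, it is enough to minimize
$\Phi$.

Let $0=\theta_0<\theta_1<\cdots<\theta_N=1$ be the values taken by the
functions $Z_j$ at integers; there are polynomially many. On
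$(\theta_{i-1},\theta_i]$ every $Q_j$ is affine, so
$\Phi(\theta)=\alpha+\beta/\theta$ for some constants $\alpha,\beta$. If
$\beta\ge0$, then $\Phi\ge\Phi(\theta_i)$ on this interval. If $\beta<0$, then
$i>1$ because $\Phi$ is positive, and $\Phi\ge\Phi(\theta_{i-1})$ on the
interval because each $Q_j$ can only jump upward at $\theta_{i-1}$. Hence one
of $\theta_1,\ldots,\theta_N$ minimizes $\Phi$, and we try them all.
\end{proof}

\end{document}
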